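\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\Large\bf NON-DEGENERACY AND UNIQUENESS\\[4pt] FOR THE FU-YAU EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove in every dimension the non-degeneracy estimate for the Fu-Yau equation which was left open by Phong, Picard, and Zhang. In their setting, and for small values of the normalization constant, the equation has exactly one smooth solution, even if no ellipticity condition is imposed. This solution satisfies gradient and non-degeneracy bounds with optimal rates. The required smallness depends on the inhomogeneous term only through its $L^\infty$ norm, and we determine this dependence up to a constant factor.
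\end{abstract}

\section{Introduction}

The equations introduced by Strominger \cite{St} for superstrings with torsion extend the Calabi-Yau problem to non-K\"ahler manifolds. Fu and Yau \cite{FY1,FY2} solved them on torus bundles over $K3$ surfaces, by a reduction to one scalar equation on the base. They also formulated this equation on a compact K\"ahler manifold $(X,\om)$ of any dimension $n\geq2$,
\begin{equation}\label{FY}
\ddb(e^u\om-\alpha e^{-u}\rho)\wedge\om^{n-2}+n\alpha\,\ddb u\wedge\ddb u\wedge\om^{n-2}+\mu\frac{\om^n}{n!}=0.
\end{equation}
Here $\alpha\neq0$ is a constant, $\rho$ is a real $(1,1)$-form, and $\mu$ is a function of mean zero. The equation prescribes the second symmetric function $\sigma_2(\om')$ of the form
\begin{equation}\label{oprime}
\om'=\om'(u)=e^u\om+\alpha e^{-u}\rho+2n\alpha\,\ddb u
\end{equation}
in terms of $u$ and $Du$. A solution is called admissible if $\sigma_1(\om')$ and $\sigma_2(\om')$ are positive.

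\medskip
Phong, Picard, and Zhang \cite{PPZ1} studied admissible solutions when
\begin{equation}\label{setting}
\alpha>0,\qquad\rho=f\om,\quad f\geq0,\qquad\|e^{-u}\|_{L^{4(n-1)}}=A\ll1.
\end{equation}
They proved a $C^0$ estimate, and they proved $C^2$ and $C^{2,\eta}$ estimates under the hypothesis that $e^{-u}|Du|^2\to0$ uniformly as $A\to0$. This hypothesis is the non-degeneracy estimate, since it keeps $e^{-2u}\sigma_2(\om')$ away from zero. They also showed that the argument used by Fu and Yau for $n=2$ does not yield it in higher dimensions.

The existence problem for small $A$ was later solved in \cite{PPZ2} for $\alpha<0$, and for both signs of $\alpha$ by Chu, Huang, and Zhu \cite{CHZ1} and by Phong, Picard, and Zhang \cite{PPZ3}. These last two papers run the continuity method inside a class of functions for which $e^{-u}$ and $e^{-u}|\ddb u|$ are small. Their estimates and uniqueness theorems hold inside that class, and their bounds on the normalization involve derivatives of $\mu$. For $\alpha<0$, where degeneracy does not occur, Chu, Huang, and Zhu \cite{CHZ2} proved uniqueness and monotonicity among all admissible solutions with $A$ small. For $\alpha>0$ and $n\geq3$, it has to our knowledge remained open whether there are other admissible solutions, and whether they can degenerate.

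\medskip
In this paper, we answer both questions. Our main result, Theorem \ref{main}, states that in the setting (\ref{setting}) {\it the equation has exactly one smooth solution for each $A\leq A_0$, with no admissibility or ellipticity assumed}. This solution is admissible, and
\[
\|u+\log A\|_{C^{1,\eta}}\leq CA,\qquad e^{-u}|Du|^2\leq CA^3,\qquad\Big|e^{-2u}\sigma_2(\om')-\frac{n(n-1)}2\Big|\leq CA^2
\]
for any fixed $0<\eta<1$. All three powers of $A$ are optimal. The constants $A_0$ and $C$ depend on $f$ and $\mu$ only through $\|f\|_{C^2}$ and $\|\mu\|_{L^\infty}$, which are the norms entering the $C^0$ estimate of \cite{PPZ1}. We also obtain unconditional $C^2$ and $C^{2,\eta}$ estimates, which require only $\|f\|_{C^{2,\eta}}$ and $\|\mu\|_{C^\eta}$. The same conclusions hold for $\alpha<0$ and any $\rho$. For $\alpha>0$ and general $\rho$, we prove them among solutions at which the equation is elliptic, possibly degenerately; we do not know whether this restriction is needed.

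We consider next how far the range of normalizations can be extended. Uniqueness of elliptic solutions holds with no smallness at all (Theorem \ref{comparison}). For existence, Theorem \ref{scale} gives a condition on $M=\int_Xe^u$ which for $\rho=0$ reads
\[
M\geq C(X,\om)\Big(\|\mu\|_{L^\infty}+\sqrt{|\alpha|\,\|\mu\|_{L^\infty}}\Big).
\]
Theorem \ref{sharp} shows that this is optimal up to the constant, on every $(X,\om)$ and for every $\alpha$, and that no $L^p$ norm with $p<\infty$ can replace the $L^\infty$ norm. It also shows that for a given $\mu$, the set of values of $M$ attained by admissible solutions need not be an interval.

\medskip
Our $C^0$ estimate compares $u$ with the solution of an auxiliary Monge-Amp\`ere equation, following the idea of Guo, Phong, and Tong \cite{GPT}. For the higher estimates we do not differentiate the equation. We use instead the perturbation method of Caffarelli \cite{Ca} and Savin \cite{Sa}, which has been extended to H\"older small right hand sides (see \cite{Fan}). When the right hand side is small only in $L^\infty$, the ellipticity may deteriorate from one scale to the next. For Monge-Amp\`ere equations this is corrected by affine invariance, as in \cite{Ca} and, in the complex case, in Cheng and Xu \cite{CX}. Our substitute for affine invariance is Lemma \ref{algebra}. For the real $\sigma_2$ equation, regularity with H\"older or continuous right hand side was obtained recently by Chen, Zhou, and Zhu \cite{CZZ} and by Lyu \cite{Ly}; we do not use these results. The comparison principle comes from the divergence structure of (\ref{FY}) and the proof of Kato's inequality \cite{Ka}, and is analogous to those for quasilinear equations in divergence form \cite[Chapter 10]{GT}. The ellipticity assumption is then removed by the classical device of sliding a family of solutions until it touches a given one.

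\section{The Fu-Yau Equation}

Throughout, $X$ is connected, and all data and solutions are smooth. Integrals and $L^p$ norms of functions are taken with respect to the probability measure proportional to $\om^n$. We write $\om=ig_{\bar kj}dz^j\wedge d\bar z^k$, $\Delta u=g^{j\bar k}u_{\bar kj}$, and $|Du|^2=g^{j\bar k}u_ju_{\bar k}$. For a real $(1,1)$-form $\Lambda$, set
\[
\sigma_k(\Lambda)=\binom nk\frac{\Lambda^k\wedge\om^{n-k}}{\om^n},\qquad\Gamma_2=\{\Lambda:\ \sigma_1(\Lambda)>0,\ \sigma_2(\Lambda)>0\},\qquad\kappa_c=\frac{n(n-1)}2.
\]
The linearization of (\ref{FY}) at $u$ is
\begin{equation}\label{lin}
\phi\mapsto\ddb(\phi\,\om')\wedge\om^{n-2},
\end{equation}
and its principal part is given by $\tilde\om=\sigma_1(\om')\om-\om'$. We call $u$ {\it elliptic} if $\tilde\om>0$ on $X$, and {\it weakly elliptic} if $\tilde\om\geq0$ on $X$. Admissible functions, those with $\om'\in\Gamma_2$, are elliptic by Lemma \ref{algebra} below.

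\subsection{The rescaled equation}

Given $M>0$, put
\[
v=u-\log M,\qquad\hat\alpha=\frac\alpha M,\qquad\hat\rho=\frac{\alpha\rho}{M^2},\qquad\hat\mu=\frac\mu M.
\]
Dividing (\ref{FY}) by $M$ gives
\begin{equation}\label{FYv}
\ddb(e^v\om-e^{-v}\hat\rho)\wedge\om^{n-2}+n\hat\alpha(\ddb v)^2\wedge\om^{n-2}+\hat\mu\frac{\om^n}{n!}=0.
\end{equation}
Let $\chi=e^v\om+e^{-v}\hat\rho$ and $U=2n\hat\alpha v$, so that $\om'=M(\chi+\ddb U)$. The terms of (\ref{FYv}) containing second derivatives of $v$ add up to $(\chi+n\hat\alpha\,\ddb v)\wedge\ddb v\wedge\om^{n-2}$. Completing the square, we obtain the equivalent equation
\begin{equation}\label{hess}
\sigma_2(\chi+\ddb U)=\sigma_2(\chi)+h,\qquad h=-4n\kappa_c\,\hat\alpha\,b,
\end{equation}
where
\begin{equation}\label{b}
b=\frac{e^v|Dv|^2}n+\frac{\hat\mu}{n!}-e^{-v}\,\frac{\{i\p v\wedge\bar\p v\wedge\hat\rho-2\,{\rm Re}(i\p v\wedge\bar\p\hat\rho)+\ddb\hat\rho\}\wedge\om^{n-2}}{\om^n}.
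\end{equation}

\subsection{The linearization of $\sigma_2$}

In local coordinates we identify real $(1,1)$-forms with Hermitian matrices. Then
\begin{equation}\label{expand}
\sigma_2(\Lambda+H)=\sigma_2(\Lambda)+\Tr(\F(\Lambda)H)+\sigma_2(H),\qquad\F(\Lambda)=\sigma_1(\Lambda)g^{-1}-g^{-1}\Lambda g^{-1}.
\end{equation}
Thus $\F(\om')$ is $\tilde\om$ with its indices raised. If $g=I$ and $\Lambda$ has eigenvalues $\lambda_j$, then $\F(\Lambda)$ has eigenvalues $\sum_{k\neq j}\lambda_k$. In particular, the linear map $\F$ preserves the order of Hermitian matrices. The point of the next lemma is that its constants do not depend on the size of $\Lambda$.

\begin{lemma}\label{algebra}
Let $\Lambda\in\Gamma_2$, $\sigma=\sigma_2(\Lambda)$, and $F=\F(\Lambda)$. Then $F>0$. Let $H$ be Hermitian, $s\geq0$, and $d=|\sigma_2(\Lambda+H)-\sigma|$.

{\rm(a)} If $\pm H\leq sF^{-1}$, then $\pm\F(H)\leq(ns/\sigma)F$ and $|\sigma_2(H)|\leq n^2s^2/\sigma$.

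{\rm(b)} If $\Lambda+H\in\Gamma_2$, then $\Tr(FH)\geq-2d$.

{\rm(c)} If $H\geq-sF^{-1}$ and $2ns\leq\sigma$, then $\Tr(FH)\leq2d+2n^2s^2/\sigma$.
\end{lemma}

{\it Proof.} Take $g=I$ and $\Lambda$ diagonal. Since $\sigma_1(\Lambda)^2=|\Lambda|^2+2\sigma$, the eigenvalues $F_j=\sigma_1(\Lambda)-\lambda_j$ of $F$ are positive. For $j\neq k$, let $s_1,s_2$ be the first two symmetric functions of the $\lambda_l$ with $l\neq j,k$. Then $F_jF_k-\sigma=s_1^2-s_2\geq0$. Hence $\sum_{k\neq j}F_k^{-1}\leq nF_j/\sigma$, that is,
\begin{equation}\label{key}
\F(F^{-1})\leq\frac n\sigma F.
\end{equation}
Part (a) follows from (\ref{key}), the monotonicity of $\F$, and $2\sigma_2(H)=\Tr(\F(H)H)$.

For (b), let $G=\Lambda+H$. By the Cauchy-Schwarz inequality,
\[
\Tr(FG)=(|\Lambda|^2+2\sigma)^{1/2}(|G|^2+2\sigma_2(G))^{1/2}-\Tr(\Lambda G)\geq2\sqrt{\sigma\,\sigma_2(G)}.
\]
Subtracting $\Tr(F\Lambda)=2\sigma$ gives $\Tr(FH)\geq2\sqrt\sigma(\sqrt{\sigma_2(G)}-\sqrt\sigma)\geq-2d$.

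For (c), let $H_+=H+sF^{-1}\geq0$. Since $\sigma_2(H_+)\geq0$ and $\sigma_2(F^{-1})\geq0$, we have
\[
\sigma_2(H)\geq-s\Tr(\F(F^{-1})H_+)\geq-\frac{ns}\sigma(\Tr(FH)+ns).
\]
By (\ref{expand}), $(1-ns/\sigma)\Tr(FH)\leq d+n^2s^2/\sigma$. Q.E.D.

\section{The $C^0$ Estimate}

The following lower bound requires no ellipticity. It applies to $\gamma=4(n-1)$ for all $n\geq2$.

\begin{theorem}\label{C0}
Let $\alpha>0$, $\rho=f\om$ with $f\geq0$, and $\gamma>3n/2$. For each $T\geq1$ there is a constant $A_T>0$, depending only on $T$, $\gamma$, $(X,\om)$, $\alpha$, $\|f\|_{C^2}$, and $\|\mu\|_{L^\infty}$, such that every solution of (\ref{FY}) with $\|e^{-u}\|_{L^\gamma}\leq A_T$ satisfies $e^u>T$ on $X$.
\end{theorem}

{\it Proof.} Let $A=\|e^{-u}\|_{L^\gamma}$ and $m=\min_Xe^u$. We assume $m\leq T$ and bound $A$ from below. Set $\beta=3n/2$ and
\[
G=\frac{1+(Ae^u)^{-\beta}}{1+\int_X(Ae^u)^{-\beta}}.
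\]
For $p=\gamma/\beta>1$, the function $(Ae^u)^{-\beta}$ has $L^p$ norm $1$. Thus the denominator lies in $[1,2]$, and $\|G\|_{L^p}\leq2$. By Yau's theorem \cite{Y}, there is a smooth $\psi$ with
\[
\om_\psi=\om+\ddb\psi>0,\qquad\om_\psi^n=G\om^n,\qquad\sup_X\psi=0.
\]
Ko{\l}odziej's theorem \cite{Ko} bounds $\|\psi\|_{L^\infty}$ in terms of $(X,\om)$, $p$, and $\|G\|_{L^p}$. Hence $\psi\geq-C_0$, with $C_0$ depending only on $(X,\om)$ and $\gamma$.

Fix $c>0$ with $cTC_0\leq3/8$ and $4n\alpha c\leq1$. We compute at a maximum point of
\[
\tfrac12m^2e^{-2u}+cm\psi.
\]
The maximum is at least $\frac12-\frac38$, so $m\leq e^u\leq2m$ at this point. Put $\lambda=ce^{2u}/m$, so that $cm\leq\lambda\leq2ce^u$. The complex Hessian of the test function is nonpositive, which means that
\begin{equation}\label{H}
H:=\ddb u+\lambda\om\geq\lambda\om_\psi+2i\p u\wedge\bar\p u.
\end{equation}
In particular $\Delta u\geq2|Du|^2-n\lambda$. Since $f\geq0$, Taylor's formula gives $|Df|^2\leq Cf$. Therefore
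\[
-\Delta(fe^{-u})\geq e^{-u}\big(f|Du|^2-n\lambda f-2|Df||Du|-\Delta f\big)\geq-\frac Cm.
\]
We also have
\[
\Delta e^u\geq e^u(\sigma_1(H)-n\lambda),\qquad\sigma_2(\ddb u)=\sigma_2(H)-(n-1)\lambda\sigma_1(H)+\kappa_c\lambda^2.
\]
The equation reads $(n-1)\Delta(e^u-\alpha fe^{-u})+2n\alpha\sigma_2(\ddb u)+\mu/(n-2)!=0$. Since $m\leq T$, bounded terms can be absorbed in $C/m$, and we find
\[
(n-1)(e^u-2n\alpha\lambda)\sigma_1(H)+2n\alpha\sigma_2(H)\leq\frac Cm.
\]
The first term is nonnegative. By (\ref{H}) and Maclaurin's inequality, $\sigma_2(H)\geq\kappa_cc^2m^2G^{2/n}$. It follows that
\[
\tfrac12(2mA)^{-\beta}\leq G\leq Cm^{-3n/2}=Cm^{-\beta}.
\]
The powers of $m$ cancel, and $A\geq1/C$. Q.E.D.

\section{The $C^{1,\eta}$ Estimate}

In this section and the next, $\chi$, $U$, and $h$ are arbitrary, and need not come from (\ref{FYv}).

\begin{theorem}\label{C1}
Let $0<\eta<1$ and $K\geq1$. There are constants $\e_1,C>0$, depending only on $(X,\om)$, $\eta$, and $K$, with the following property. Suppose that $\chi\geq K^{-1}\om$, $\|\chi\|_{C^1}\leq K$, and
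\[
\chi+\ddb U\in\Gamma_2,\qquad\sigma_2(\chi+\ddb U)=\sigma_2(\chi)+h,\qquad\|U\|_{L^\infty}+\|h\|_{L^\infty}\leq\e,
\]
where $0<\e\leq\e_1$. Then $\|U\|_{C^{1,\eta}}\leq C\e$.
\end{theorem}

The proof iterates the following lemma, in which $B_r$ is the ball of radius $r$ about $0\in{\bf C}^n$.

\begin{lemma}\label{approx}
There are constants $r,\tau\in(0,\frac12)$ and $C_1$, depending only on $n$ and $\eta$, with $8r\leq r^\eta$, such that the following holds. Let $L=a^{j\bar k}\p_j\p_{\bar k}$, with $a$ Hermitian, $a(0)=I$, and $\|a-I\|_{C^1(\bar B_1)}\leq\tau^2$. Let $W\in C^2(\bar B_1)$ satisfy $|W|\leq1$ and
\begin{equation}\label{twosided}
LW\geq-\tau\ \text{ everywhere},\qquad LW\leq\tau\ \text{ wherever }(W_{\bar kj})\geq-\tau^{-1}I.
\end{equation}
Then there is a real harmonic polynomial $Q$ of degree at most $2$, with coefficients bounded by $C_1$, such that $|W-Q|\leq\frac12r^{2+\eta}$ on $\bar B_{2r}$.
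\end{lemma}

We postpone its proof to the end of the section.

\medskip
{\it Proof of Theorem \ref{C1}.} Fix a finite atlas, and compact subsets of its charts whose interiors cover $X$. Given a point in one of these subsets, make a complex affine change of coordinates so that the point is $z=0$ and $g(0)=I$. Let $\sigma=\sigma_2(\chi)(0)+h(0)$. For $\e_1$ small, $\sigma$ lies between two fixed positive constants.

\smallskip
{\it Step 1: The induction.} We shall choose a small constant $R$, then a large constant $C_2$, and finally $\e_1$, so that $\delta_0=C_2\e$ is as small as needed. In Steps 1--3, constants denoted by $C$ are independent of $R$, $C_2$, and $k$.

We construct real polynomials $P_k$ of degree at most $2$. With $P_k$ we associate
\[
\Lambda_k=\chi(0)+\ddb P_k,\qquad F_k=\F(\Lambda_k),\qquad r_k=Rr^k,\qquad\Phi_k=r_kF_k^{1/2},\qquad S_k=\Phi_k(\bar B_1),
\]
where $\F(\Lambda_k)$ and $\sigma_2(\Lambda_k)$ are computed with $g(0)=I$. For $k\geq1$ we set
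\begin{equation}\label{delta}
\delta_k=\max\Big\{r^\eta\delta_{k-1},\ \frac8\tau\sup_{S_k}|h-h(0)|\Big\}.
\end{equation}
We require $C_2\geq16/\tau$. Then $r^{k\eta}\delta_0\leq\delta_k\leq\delta_0$, and $|h-h(0)|\leq\tau\delta_k/8$ on $S_k$ for all $k\geq0$. The polynomials will have the following properties:

\smallskip
(i) $\Lambda_k\in\Gamma_2$ and $\sigma_2(\Lambda_k)=\sigma$;

(ii) $|U-P_k|\leq\delta_kr_k^2$ on $S_k$;

(iii) the coefficients of $(P_{k+1}-P_k)\circ\Phi_k$ are bounded by $C\delta_kr_k^2$, and
\begin{equation}\label{drift}
e^{-C\delta_k}F_k\leq F_{k+1}\leq e^{C\delta_k}F_k.
\end{equation}
We take $\delta_0$ so small that $e^{C\delta_0}\leq2$ in (\ref{drift}).

To begin, let $P_0=t_0\chi_{\bar kj}(0)z^j\bar z^k$, where $(1+t_0)^2\sigma_2(\chi)(0)=\sigma$ and $|t_0|\leq C\e$. Then (i) holds, $S_0$ lies in the chart if $R$ is small, and (ii) holds if $C_2R^2$ is large.

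\smallskip
{\it Step 2: Rescaling.} Suppose that $P_0,\dots,P_k$ have been constructed. By (iii),
\begin{equation}\label{rough}
\|F_k\|+\|F_k^{-1}\|\leq C2^k,\qquad|\ddb P_k|\leq C\delta_02^k,\qquad\|\Phi_k\|\leq CR(\sqrt2\,r)^k.
\end{equation}
For $z\in S_k$ define, now using the metric $g(z)$,
\[
\Lambda(z)=\chi(z)+\ddb P_k,\qquad F(z)=\F(\Lambda(z)),\qquad h_k(z)=\sigma_2(\Lambda(z))-\sigma_2(\chi(z)).
\]
By (\ref{expand}) and (\ref{rough}), $|\nabla F|\leq C2^k$ and $|\nabla h_k|\leq C\delta_04^k$. By (i), $h_k(0)=h(0)$. Let
\[
a(w)=F_k^{-1/2}F(\Phi_kw)F_k^{-1/2},\qquad w\in\bar B_1.
\]
Then $a(0)=I$, and since $8r\leq r^\eta$,
\[
\|a-I\|_{C^1}\leq CR(8r)^k\leq CR,\qquad\sup_{S_k}|h_k-h(0)|\leq CR(8r)^k\delta_0\leq CR\delta_k.
\]
We fix $R$ so that $CR\leq\min\{\tau^2,\tau/8\}$. For $\delta_0$ small, $\sigma_2(\Lambda(z))=\sigma_2(\chi)+h_k$ has a fixed positive lower bound on $S_k$. In particular $\sigma_1(\Lambda(z))$ does not vanish there, so $\Lambda(z)\in\Gamma_2$ by connectedness. With $H=\ddb(U-P_k)$, we have on $S_k$
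\begin{equation}\label{d}
\Lambda+H=\chi+\ddb U\in\Gamma_2,\qquad|\sigma_2(\Lambda+H)-\sigma_2(\Lambda)|=|h-h_k|\leq\frac{\tau\delta_k}4.
\end{equation}

Now set $W=(\delta_kr_k^2)^{-1}(U-P_k)\circ\Phi_k$, so that $|W|\leq1$. At $z=\Phi_kw$,
\[
\ddb W=\delta_k^{-1}F_k^{1/2}HF_k^{1/2},\qquad LW=\delta_k^{-1}\Tr(F(z)H).
\]
Lemma \ref{algebra}(b) and (\ref{d}) give $LW\geq-\tau/2$. At a point where $\ddb W\geq-\tau^{-1}I$, we have $H\geq-2\delta_k\tau^{-1}F(z)^{-1}$, because $F(z)\leq2F_k$. For $\delta_0$ small, Lemma \ref{algebra}(c) applies there and gives $LW\leq\tau/2+C\delta_k\tau^{-2}\leq\tau$. Thus (\ref{twosided}) holds. Let $Q$ be given by Lemma \ref{approx}.

\smallskip
{\it Step 3: The next polynomial.} For $|t|\leq1$, consider
\[
P_{k+1}=P_k+\delta_kr_k^2\,(Q+t|w|^2)\circ\Phi_k^{-1}.
\]
The matrix $H_t=\ddb(P_{k+1}-P_k)$ satisfies $\pm H_t\leq C\delta_kF_k^{-1}$. Since $Q$ is harmonic, $\Tr(F_kH_t)=nt\delta_k$. By (\ref{expand}) and Lemma \ref{algebra}(a),
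\[
|\sigma_2(\Lambda_k+H_t)-\sigma-nt\delta_k|\leq C\delta_k^2.
\]
We can therefore choose $t$ with $|t|\leq C\delta_k$ and $\sigma_2(\Lambda_{k+1})=\sigma$. Lemma \ref{algebra}(a) also gives $\pm(F_{k+1}-F_k)\leq C\delta_kF_k$. This proves (iii), with constants depending only on $n$, $C_1$, and the lower bound for $\sigma$. As $F_{k+1}>0$, we have $\sigma_1(\Lambda_{k+1})>0$, and (i) follows. Finally, $F_{k+1}\leq2F_k$ implies $S_{k+1}\subset\Phi_k(\bar B_{2r})\subset S_k$. Hence on $S_{k+1}$
\[
|U-P_{k+1}|\leq\delta_kr_k^2\big(\tfrac12r^{2+\eta}+4r^2|t|\big)\leq r^\eta\delta_kr_{k+1}^2\leq\delta_{k+1}r_{k+1}^2
\]
if $\delta_0$ is small. This completes the induction.

\smallskip
{\it Step 4: Conclusion.} The constants $R$ and $C_2$ are now fixed. Put $s=r/\sqrt2$. By (\ref{rough}), $\|\Phi_k^{-1}\|\leq Cs^{-k}$, so $S_k$ contains the ball $|z|\leq cs^k$. By (iii), the coefficients of degree $l$ of $P_{k+1}-P_k$ are at most $C\e r^{2k}s^{-lk}$. Thus the affine parts of the $P_k$ converge geometrically to an affine function $\ell$ with coefficients bounded by $C\e$, while the quadratic coefficients of $P_k$ are at most $C\e2^k$. Together with (ii), this gives
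\[
|U-\ell|\leq C\e r^{2k}\qquad\text{for }|z|\leq cs^k.
\]
Since $r^2\leq s^{1+\eta}$, we obtain $|U-\ell|\leq C\e|z|^{1+\eta}$ for $|z|\leq c$. This holds uniformly about every point, and the theorem follows from the characterization of H\"older spaces by polynomial approximation. Q.E.D.

\medskip
{\it Proof of Lemma \ref{approx}.} Here $C$ depends only on $n$ and $\eta$, $\tau$ is small, and $\nabla$, $\nabla^2$ are the real gradient and Hessian. For $x\in B_{7/8}$, consider the inf-convolution
\[
V(x)=\min_{y\in\bar B_1}\big\{W(y)+\tau^{-1}|x-y|^2\big\}.
\]
It is continuous, and $V\leq W$. A minimizing point $y$ satisfies $|x-y|\leq\sqrt{2\tau}$, so it is interior. Therefore $x=\Psi(y)$, where $\Psi(y)=y+\frac\tau2\nabla W(y)$, and $y$ belongs to
\[
\Sigma=\{y\in B_1:\ \nabla^2W(y)\geq-2\tau^{-1}I,\ \ |\Psi(y)-y|\leq\sqrt{2\tau}\}.
\]
On $\Sigma$ we have $(W_{\bar kj})\geq-\tau^{-1}I$, and hence $LW\leq\tau$. Combined with the lower bound on $\nabla^2W$, this gives $|\nabla^2W|\leq C/\tau$ on $\Sigma$. Since $|a-I|\leq\tau^2$,
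\begin{equation}\label{frozen}
a^{j\bar k}(x)W_{\bar kj}(y)\leq C\tau\qquad\text{for all }x\in B_1,\ y\in\Sigma.
\end{equation}

We draw two consequences. First, if $y$ is a minimizing point for $x$, then the function $W(\cdot+y-x)+\tau^{-1}|x-y|^2$ touches $V$ from above at $x$. Hence, in the viscosity sense,
\begin{equation}\label{visc}
LV\leq C\tau,\qquad L(W-V)\geq-C\tau\qquad\text{in }B_{7/8}.
\end{equation}
Second, $\nabla\Psi\geq0$ on $\Sigma$, and its trace is at most $2n+C\tau^2$ by (\ref{frozen}) with $x=0$. Thus $0\leq\det\nabla\Psi\leq1+C\tau^2$ on $\Sigma$. Let $0\leq\zeta\leq1$ be a fixed cutoff function, supported in $B_{7/8}$ and equal to $1$ on $B_{3/4}$. We have $1-W\geq0$, and $1-V(x)\leq1-W(y)$ when $y$ is a minimizing point for $x$. The area formula gives, with respect to Lebesgue measure,
\[
\int\zeta(1-V)\leq\int_\Sigma(\zeta\circ\Psi)(1-W)\det\nabla\Psi\leq\int\zeta(1-W)+C\sqrt\tau.
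\]
Hence $\|W-V\|_{L^1(B_{3/4})}\leq C\sqrt\tau$. By (\ref{visc}) and the local maximum principle for viscosity subsolutions of uniformly elliptic equations \cite[Theorem 4.8(2)]{CC},
\[
\sup_{B_{1/2}}(W-V)\leq C\big(\|W-V\|_{L^1(B_{3/4})}+\tau\big)\leq C\sqrt\tau.
\]

Let $W_0$ solve $LW_0=0$ in $B_{1/2}$, with $W_0=W$ on the boundary \cite[Theorem 6.13]{GT}. The maximum principle, with barriers $C\tau(1-|x|^2)$, gives
\[
W_0-C\sqrt\tau\leq V\leq W\leq W_0+C\tau\qquad\text{in }B_{1/2}.
\]
Since $|W_0|\leq1$, the interior Schauder estimate bounds $W_0$ in $C^{2,\eta'}(\bar B_{1/4})$, where $\eta'=(1+\eta)/2$. Let $Q$ be its second order Taylor polynomial at $0$. It is harmonic because $a(0)=I$. For $r\leq1/8$,
\[
|W-Q|\leq Cr^{2+\eta'}+C\sqrt\tau\qquad\text{on }\bar B_{2r}.
\]
It remains to choose first $r$ and then $\tau$ small. Q.E.D.

\section{The $C^2$ and $C^{2,\eta}$ Estimates}

The same construction controls the second derivatives when $h$ is H\"older continuous. Its H\"older norm is not required to be small.

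\begin{theorem}\label{C2}
In the situation of Theorem \ref{C1}, suppose in addition that $\|h\|_{C^\eta}\leq N\e$ for some $N\geq2$. Then
\[
N^{-C\e}\F(\chi)\leq\F(\chi+\ddb U)\leq N^{C\e}\F(\chi),\qquad\|U\|_{C^{2,\eta}}\leq CN^{1+C\e}\e,
\]
where $C$ depends only on $(X,\om)$, $\eta$, and $K$.
\end{theorem}

{\it Proof.} We keep the notation of the proof of Theorem \ref{C1}. By (\ref{delta}),
\begin{equation}\label{rec}
\delta_k\leq\max\{r^\eta\delta_{k-1},\ CN\e\|\Phi_k\|^\eta\}.
\end{equation}
Using (\ref{rough}) and $\delta_k\leq\delta_0$, we find $\delta_k\leq C\e\min\{1,N(\sqrt2\,r)^{k\eta}\}$. Hence $\sum_k\delta_k\leq C\e\log N$. Since $F_0=(1+t_0)\F(\chi)(0)$, it follows from (\ref{drift}) that
\begin{equation}\label{Fk}
N_1^{-1}\F(\chi)(0)\leq F_k\leq N_1\F(\chi)(0),\qquad N_1=N^{C\e}.
\end{equation}
This improves (\ref{rough}) to $\|\Phi_k^{\pm1}\|\leq CN_1r^{\pm k}$. Returning to (\ref{rec}), we get $\delta_k\leq CNN_1\e r^{k\eta}$.

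By (iii), the coefficients of degree $l$ of $P_{k+1}-P_k$ are now at most $CNN_1^3\e r^{k(2+\eta-l)}$. Thus $P_k$ converges to a polynomial $P$ with coefficients bounded by $CNN_1^3\e$. By (ii), $|U-P|\leq CNN_1^3\e r^{k(2+\eta)}$ for $|z|\leq cr^k/N_1$. Therefore
\[
|U-P|\leq CNN_1^6\e\,|z|^{2+\eta}
\]
for $|z|\leq c/N_1$. The same inequality holds for $c/N_1\leq|z|\leq c$, by the bounds on $U$ and $P$. This proves the $C^{2,\eta}$ estimate. It also shows that $P$ is the Taylor polynomial of $U$ at $0$. Hence $F_k\to\F(\chi+\ddb U)(0)$, and the first assertion follows from (\ref{Fk}). Q.E.D.

\section{The Comparison Principle}

No smallness assumption is made in this section, and $\alpha$, $\rho$, $\mu$ are arbitrary.

\begin{theorem}\label{comparison}
Let $u_1$ and $u_2$ be solutions of (\ref{FY}), with $u_2$ elliptic. Assume that either

{\rm(a)} $u_1$ is weakly elliptic, or

{\rm(b)} $\alpha(u_1-u_2)\geq0$ on $X$.

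\noindent
If $u_1=u_2$ at one point, then $u_1\equiv u_2$. In particular, an elliptic solution is the only weakly elliptic solution with its value of $\int_Xe^u$, or with its value of $\|e^{-u}\|_{L^\gamma}$ for any $\gamma>0$.
\end{theorem}

The segment from $u_2$ to $u_1$ need not consist of elliptic functions. The next lemma shows that ellipticity is needed only where the two solutions agree.

\begin{lemma}\label{kato}
Let $\Theta$ be a smooth real $(1,1)$-form, and let $w$ be a smooth real function with $\ddb(w\Theta)\wedge\om^{n-2}=0$. If $\F(\Theta)>0$ at every zero of $w$, then either $w\equiv0$ or $w$ has no zero.
\end{lemma}

{\it Proof.} Consider the operator
\[
L\phi=n(n-1)\frac{\ddb(\phi\Theta)\wedge\om^{n-2}}{\om^n}=\F(\Theta)^{j\bar k}\phi_{\bar kj}+Y\phi+c\phi,
\]
where $Y$ is a smooth real vector field and $c$ is a smooth function. By Stokes' theorem, $\int_XL\phi=0$ for all $\phi$. By compactness, $L$ is elliptic on $\Omega=\{|w|<t_0\}$ for some $t_0>0$.

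Let $\beta$ be a smooth convex function with $\beta(x)=|x|$ for $|x|\geq1$, and let $\beta_t(x)=t\beta(x/t)$ for $0<t<t_0$. Since $Lw=0$ and $\beta_t''(w)$ is supported in $\Omega$,
\[
L\beta_t(w)=\beta_t''(w)\F(\Theta)^{j\bar k}w_jw_{\bar k}+c\,\big(\beta_t(w)-w\beta_t'(w)\big)\geq-Ct.
\]
As $L\beta_t(w)$ has mean zero, it tends to $0$ in $L^1$ as $t\to0$. Hence $L|w|=0$ in the sense of distributions. By elliptic regularity, $|w|$ is a smooth nonnegative solution in $\Omega$. The strong maximum principle, which for nonnegative solutions requires no sign condition on $c$, shows that its zero set is open. This set is also closed. Q.E.D.

\medskip
{\it Proof of Theorem \ref{comparison}.} Let $w=u_1-u_2$ and $\Theta=\int_0^1\om'(u_2+tw)\,dt$. By (\ref{lin}), $\ddb(w\Theta)\wedge\om^{n-2}=0$. At a zero of $w$,
\[
\Theta=\tfrac12\big(\om'(u_1)+\om'(u_2)\big)=\om'(u_2)+n\alpha\,\ddb w.
\]
In case (a), the first expression shows that $\F(\Theta)>0$. In case (b), the point is a minimum of $\alpha w$, and the second expression shows the same. Lemma \ref{kato} now applies. For the last assertion, note that two functions with the same normalization agree at some point. Q.E.D.

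\medskip
This proof uses only $\ddb\om^{n-2}=0$. Theorem \ref{comparison} therefore also holds on the astheno-K\"ahler manifolds considered in \cite{CHZ2}.

\section{Non-Degeneracy and Uniqueness}

\subsection{Estimates with explicit dependence on the data}

Fix $0<\eta<1$. For $M>0$, set
\[
E_1=\frac{\|\mu\|_{L^\infty}}M+\frac{|\alpha|\,\|\rho\|_{C^2}}{M^2},\qquad E_2=\frac{|\alpha|}ME_1+\frac{|\alpha|\,\|\rho\|_{C^2}}{M^2}.
\]
Let $N\geq2$ be any number with $\|\mu\|_{C^\eta}\leq N\|\mu\|_{L^\infty}$ and $\|\rho\|_{C^{2,\eta}}\leq N\|\rho\|_{C^2}$. In the definitions of $E_1$, $E_2$, and $N$, the norms $\|\mu\|_{L^\infty}$ and $\|\rho\|_{C^2}$ may be replaced throughout by upper bounds, with no change in the proofs.

\begin{theorem}\label{scale}
There are constants $\e_0,C>0$, depending only on $(X,\om)$ and $\eta$, with the following property. If $E_1+E_2\leq\e_0$, then (\ref{FY}) has exactly one weakly elliptic solution $u=u_M$ with $\int_Xe^u=M$. It is admissible, and
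\begin{gather}
\|u-\log M\|_{C^{1,\eta}}\leq CE_1,\qquad|e^{-2u}\sigma_2(\om')-\kappa_c|\leq CE_2,\label{est1}\\
N^{-CE_2}\om\leq\frac{e^{-u}\tilde\om}{n-1}\leq N^{CE_2}\om,\qquad\|u-\log M\|_{C^{2,\eta}}\leq CN^{1+CE_2}E_1.\label{est2}
\end{gather}
\end{theorem}

{\it Proof.} By Theorem \ref{comparison}, it suffices to construct one admissible solution with these bounds. If $E_1=0$, take $u=\log M$. Otherwise, consider (\ref{FYv}) with $(\hat\rho,\hat\mu)$ replaced by $(t\hat\rho,t\hat\mu)$, $0\leq t\leq1$, and make the same replacement in $\chi$ and $b$. Let $J$ be the set of $t$ for which there is a smooth admissible solution with
\begin{equation}\label{boot}
\int_Xe^v=1,\qquad(1+|\hat\alpha|)\|v\|_{C^1}<\theta.
\end{equation}
The constant $\theta\leq1$ will be chosen small, and then $\e_0$ much smaller. Clearly $0\in J$.

\smallskip
We first derive the estimates for $t\in J$. We have $\chi\geq\frac12\om$, and $\|\chi\|_{C^1}\leq K$ with $K$ depending only on $(X,\om)$. Multiplying the equation by $v$ and integrating by parts gives
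\[
\frac12\int_Xi\p v\wedge\bar\p v\wedge\{\chi+(\chi+\ddb U)\}\wedge\om^{n-2}=t\int_Xe^{-v}i\p v\wedge\bar\p\hat\rho\wedge\om^{n-2}+t\int_Xv\hat\mu\frac{\om^n}{n!}.
\]
The contribution of $\chi+\ddb U\in\Gamma_2$ is nonnegative. Since $\hat\mu$ has mean zero, the Poincar\'e inequality yields
\begin{equation}\label{energy}
\|Dv\|_{L^2}\leq CE_1.
\end{equation}
By (\ref{hess}) and (\ref{b}),
\[
\|U\|_{L^\infty}+\|h\|_{L^\infty}\leq\e:=C|\hat\alpha|(\|v\|_{C^1}+E_1)\leq C(\theta+\e_0).
\]
For $\theta$ and $\e_0$ small, Theorem \ref{C1} applies. We divide its conclusion by $|\hat\alpha|$ and use the fact that $v$ vanishes somewhere, to get $\|v\|_{C^{1,\eta}}\leq C(\|Dv\|_{L^\infty}+E_1)$. The interpolation inequality $\|Dv\|_{L^\infty}\leq s\|v\|_{C^{1,\eta}}+C_s\|Dv\|_{L^2}$, with $s$ small, and (\ref{energy}) now give
\begin{equation}\label{improved}
\|v\|_{C^{1,\eta}}\leq CE_1,\qquad(1+|\hat\alpha|)\|v\|_{C^1}\leq C\e_0\leq\frac\theta2.
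\end{equation}
Returning to (\ref{b}), we find $\|b\|_{L^\infty}\leq CE_1$ and $\|b\|_{C^\eta}\leq CNE_1$. Moreover $|\hat\alpha|E_1\leq E_2$ and $|e^{-v}\chi-\om|\leq CE_2$. Since $e^{-2u}\sigma_2(\om')=e^{-2v}(\sigma_2(\chi)+h)$, this proves (\ref{est1}). Theorem \ref{C2}, with $\e=C|\hat\alpha|E_1$, proves (\ref{est2}).

\smallskip
The set $J$ is closed. Indeed, by (\ref{est2}), solutions at $t_j\to t$ have a subsequence converging in $C^2$ to a $C^{2,\eta}$ solution. The limit is admissible by (\ref{est1}), satisfies (\ref{boot}) by (\ref{improved}), and is smooth by elliptic regularity.

To see that $J$ is open, note that the linearization (\ref{lin}) is a scalar elliptic operator of index zero. Its adjoint $\psi\mapsto\ddb\psi\wedge\om'\wedge\om^{n-2}$ annihilates only the constants. Thus its range consists of the top degree forms of integral zero, and its kernel has dimension one. By Lemma \ref{kato}, the kernel is spanned by a positive function. The linearization is therefore an isomorphism from $\{\phi\in C^{2,\eta}:\int_Xe^v\phi=0\}$ onto the $C^\eta$ top degree forms of integral zero. The left hand side of (\ref{FYv}) takes its values in the latter space, so the implicit function theorem applies. Hence $J=[0,1]$. Q.E.D.

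\subsection{Removing the ellipticity condition}

\begin{theorem}\label{main}
Let $n\geq2$, $\gamma>3n/2$, and $0<\eta<1$. Assume either that $\alpha>0$ and $\rho=f\om$ with $f\geq0$, or that $\alpha<0$. There are constants $A_0,C>0$, depending only on $(X,\om)$, $\alpha$, $\gamma$, $\eta$, $\|\rho\|_{C^2}$, and $\|\mu\|_{L^\infty}$, such that for every $0<A\leq A_0$, equation (\ref{FY}) has exactly one smooth solution with $\|e^{-u}\|_{L^\gamma}=A$. This solution is admissible, and, with $N$ as above,
\begin{gather}
\|u+\log A\|_{C^{1,\eta}}\leq CA,\qquad e^{-u}|Du|^2\leq CA^3,\qquad|e^{-2u}\sigma_2(\om')-\kappa_c|\leq CA^2,\label{main1}\\
N^{-CA^2}\om\leq\frac{e^{-u}\tilde\om}{n-1}\leq N^{CA^2}\om,\qquad\|u+\log A\|_{C^{2,\eta}}\leq CN^{1+CA^2}A.\label{main2}
\end{gather}
For arbitrary $\alpha\neq0$, $\rho$, and $\gamma>0$, the same statement holds within the class of weakly elliptic solutions.
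\end{theorem}

{\it Proof.} For $M\geq1$ we have $E_1\leq C/M$ and $E_2\leq C/M^2$. Choose $M_0\geq1$ so that, for all $M\geq M_0$, Theorem \ref{scale} applies and $M/2\leq e^{u_M}\leq2M$. The estimates (\ref{est1}), (\ref{est2}) and uniqueness imply that $M\mapsto u_M$ is continuous from $[M_0,\infty)$ to $C^2(X)$.

The function $A(M)=\|e^{-u_M}\|_{L^\gamma}$ is continuous and tends to $0$ as $M\to\infty$. By Jensen's inequality, $A(M)\geq1/M$. Hence it takes every value $A\in(0,1/M_0]$. For the corresponding $M$ we have $1/M\leq A$, and $|\log(AM)|\leq C/M$ by (\ref{est1}). The bounds (\ref{main1}) and (\ref{main2}) now follow from (\ref{est1}) and (\ref{est2}). By Theorem \ref{comparison}, there is no other weakly elliptic solution with this value of $A$. This proves the last assertion.

It remains to show, in the two cases of the theorem, that every smooth solution $u$ with $A$ small is one of the $u_M$.

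Let $\alpha>0$ and $\rho=f\om$ with $f\geq0$. Theorem \ref{C0} with $T=2M_0$ gives $u>u_{M_0}$ when $A\leq A_T$. Since $\min_X(u-u_M)$ is continuous in $M$ and tends to $-\infty$, it vanishes for some $M>M_0$.

Let $\alpha<0$. If $A<1/(2M_0)$, then $\max_Xe^u\geq1/A>2M_0$, so $\max_X(u-u_{M_0})>0$. Hence $\max_X(u-u_M)$ vanishes for some $M>M_0$.

In both cases $\alpha(u-u_M)\geq0$, with equality at some point. Theorem \ref{comparison}(b) gives $u=u_M$. Q.E.D.

\medskip
With $\gamma=4(n-1)$, the second inequality in (\ref{main1}) establishes the hypothesis of \cite[Theorem 3]{PPZ1} in every dimension. The first inequality in (\ref{main2}) is a quantitative form of its conclusion.

\section{Sharpness of the Estimates}

In this section $\rho=0$, so that $E_1+E_2=(1+|\hat\alpha|)\|\hat\mu\|_{L^\infty}$.

The powers of $A$ in (\ref{main1}) cannot be improved for any $\mu\not\equiv0$. Indeed, as $A\to0$, we have $AM\to1$, and $Mv$ stays bounded in $C^{2,\eta}$. By (\ref{FYv}), $Mv$ converges in $C^2$ to the solution $\phi$ of $\Delta\phi=-\mu/(n-1)!$ with mean zero. Using also (\ref{hess}), we obtain
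\[
A^{-1}Du\to D\phi,\qquad A^{-3}e^{-u}|Du|^2\to|D\phi|^2,\qquad A^{-2}\big(e^{-2u}\sigma_2(\om')-\kappa_c\big)\to-\frac{2n\alpha\mu}{(n-2)!}.
\]

We turn to the range of $M$.

\begin{theorem}\label{sharp}
Let $\rho=0$.

{\rm(a)} There is a constant $C_*$, depending only on $(X,\om)$, such that for every $\alpha\neq0$ and $M>0$, there is a $\mu$ with $E_1+E_2\leq C_*$ for which (\ref{FY}) has no elliptic solution with $\int_Xe^u=M$.

{\rm(b)} For every $\alpha\neq0$, $M>0$, and $p<\infty$, there are functions $\mu$ of arbitrarily small $L^p$ norm for which (\ref{FY}) has no elliptic solution with $\int_Xe^u=M$.

{\rm(c)} Let $X={\bf CP}^n$ with the Fubini-Study metric, and let $\alpha>0$. There is a $\mu$ for which the set of values of $\int_Xe^u$ over all admissible solutions is disconnected. The same statement holds for elliptic solutions.
\end{theorem}

Let $M_*(\alpha,m)$ be the infimum of those $M_0$ such that an admissible solution exists whenever $M\geq M_0$ and $\|\mu\|_{L^\infty}\leq m$. Theorems \ref{scale} and \ref{sharp}(a) together give
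\[
C^{-1}\big(m+\sqrt{|\alpha|m}\big)\leq M_*(\alpha,m)\leq C\big(m+\sqrt{|\alpha|m}\big),\qquad C=C(X,\om).
\]

All three parts rest on the following remark. Any smooth $u$ solves (\ref{FY}) for a unique $\mu$, which has mean zero. If $u$ is weakly elliptic but not elliptic, then by Theorem \ref{comparison} this $\mu$ admits no elliptic solution with the same normalization. Likewise, if $u$ is weakly elliptic but not admissible, there is no admissible solution with the same normalization.

\subsection{Proof of parts (a) and (b)}

For (a), fix a smooth $\phi:X\to[0,1]$ which equals $x^2$ near the center of a coordinate ball, where $x={\rm Re}\,z^1$. For $s>0$, define $v_s$ by
\[
e^{v_s}=\frac{s+\phi}{s+\int_X\phi}.
\]
Then $\int_Xe^{v_s}=1$. Since $|D\phi|^2\leq C\phi$,
\begin{equation}\label{vs}
|\ddb v_s|\leq\frac Cs,\qquad|\Delta e^{v_s}|\leq\frac C{1+s}.
\end{equation}
We claim that for both choices of sign and all $s>0$,
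\begin{equation}\label{signs}
\max_X\big(\pm e^{-v_s}\Delta v_s\big)\geq c\,\frac{1+s}{s^2}.
\end{equation}
Near the center of the ball, $\Delta v_s=2|Dx|^2(s-x^2)/(s+x^2)^2$. Evaluating at $x=0$ and at $x^2=2s$ proves the claim for small $s$. For large $s$, it follows from $se^{-v_s}\Delta v_s\to\Delta\phi$, since the Laplacian of a nonconstant function takes both signs. For the remaining $s$, it follows from the same fact and compactness.

The function $u_s=\log M+v_s$ is elliptic for large $s$. Weak ellipticity implies $\sigma_1(\om')\geq0$, that is, $1+2\hat\alpha e^{-v_s}\Delta v_s\geq0$. By (\ref{signs}), this forces
\begin{equation}\label{alphas}
|\hat\alpha|(1+s)\leq Cs^2.
\end{equation}
As $s$ decreases, we therefore reach a first value $s>0$ at which $u_s$ is weakly elliptic but not elliptic. Define $\hat\mu$ by (\ref{FYv}) with $v=v_s$. By (\ref{vs}) and (\ref{alphas}),
\[
\|\hat\mu\|_{L^\infty}\leq\frac C{1+s}+\frac{C|\hat\alpha|}{s^2}\leq\frac C{1+s},\qquad|\hat\alpha|\leq Cs.
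\]
Thus $(1+|\hat\alpha|)\|\hat\mu\|_{L^\infty}\leq C_*$, which proves (a).

For (b), take coordinates with $g(0)=I$ and a nonzero $\psi\in C_c^\infty(B_1)$. Let $v=t\ell^2\psi(z/\ell)+c_{t,\ell}$, with the constant chosen so that $\int_Xe^v=1$. The Euclidean Laplacian of $\psi$ takes both signs. Hence there is a $t_1$ such that, for $t=t_1$ and all small $\ell$, the function $e^v+2\hat\alpha\Delta v$ is negative somewhere. Take the first $t\in(0,t_1]$ at which $\log M+v$ fails to be elliptic. The corresponding $\mu$ is bounded independently of $\ell$ and is supported in $\{|z|\leq\ell\}$. Its $L^p$ norm tends to $0$ with $\ell$. Q.E.D.

\subsection{Proof of part (c)}

Let $\om=\ddb\log(1+|z|^2)$ and $x=|z|^2/(1+|z|^2)$. The function $x$ is smooth on ${\bf CP}^n$, with range $[0,1]$. For $u=u(x)$, the form $\ddb u$ has the eigenvalue $(1-x)u_x$ with multiplicity $n-1$, and the remaining eigenvalue is $(x(1-x)u_x)_x$. The corresponding eigenvalues of $\om'$ are
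\[
\lambda=e^u+2n\alpha(1-x)u_x,\qquad\lambda_*=\lambda+x\lambda_x-xe^uu_x.
\]
Equation (\ref{FY}) becomes
\begin{equation}\label{ode}
x^{1-n}\big(x^n(1-x)m\big)_x=-\frac\mu{(n-1)!},\qquad m=e^uu_x+n\alpha(1-x)u_x^2.
\end{equation}
Let $\nu=n/2$ in the admissible case and $\nu=n-1$ in the elliptic case, and set
\[
Z=(\nu-1)\lambda+\lambda_*=\nu\lambda+x\lambda_x-xe^uu_x.
\]
Suppose that $\lambda>0$ on $[0,1]$. Then $u$ is admissible, respectively elliptic, exactly when $Z>0$. In either case, $Z\geq0$ implies weak ellipticity.

Since $\p m/\p u_x=\lambda>0$, we can keep the function $m(x)$ fixed and view its definition as a nonsingular ordinary differential equation for $u$. For $t$ near $0$, let $u^t$ be the nearby solution on $[0,1]$ with $u^t(0)=u(0)+t$. All the $u^t$ solve (\ref{FY}) with the same $\mu$. Denote $d/dt$ at $t=0$ by a dot, and put $q=e^u/\lambda$. Differentiating the definition of $m$ and the identity $\lambda^2=e^{2u}+4n\alpha(1-x)m$, we find
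\[
\dot u_x=-qu_x\dot u,\qquad\dot\lambda=qe^u\dot u,\qquad\dot\lambda_x=\Big((2-q)u_x-\frac{\lambda_x}\lambda\Big)\dot\lambda.
\]
In particular $\dot u>0$. At a zero of $Z$ we have $x\lambda_x/\lambda=qxu_x-\nu$, and hence
\begin{equation}\label{Zdot}
\dot Z=e^u\dot u\,\big\{2\nu q-(1-q)(1-2q)xu_x\big\}.
\end{equation}

It suffices to find $u$ with $\lambda>0$ and $\min Z=0$, such that the expression in braces is negative at every zero of $Z$. Indeed, $Z$ is then positive on $[0,1]$ for $u^t$ with $t<0$ small. The set in question therefore contains $\int_Xe^{u^t}<\int_Xe^u$. It contains all large $M$ by Theorem \ref{scale}, and it omits $\int_Xe^u$ by the remark above.

Start from $e^{u_0}=2n\alpha\xi$, where $\xi=(s+x)/\sqrt s$ and $0<s<1$. For this function,
\[
\lambda=2n\alpha\Big(\xi+\frac{1-x}{s+x}\Big)>0,\qquad\lambda_*=2n\alpha\Big(\xi+\frac{1+s}{\xi^2}-1\Big)>0,
\]
so $Z>0$. At $x=s$ we have $x(u_0)_x=\frac12$, and $q\to0$ there as $s\to0$. Fix $s$ so small that the expression in braces in (\ref{Zdot}) is negative at $x=s$. Now let
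\[
u=u_0+\kappa\,\ell^2\psi\Big(\frac{x-s}\ell\Big),\qquad0\leq\kappa\leq\kappa_1,
\]
where $\psi\in C_c^\infty(-1,1)$ is nonzero. The quantity $Z$ is the sum of $2n\alpha x(1-x)u_{xx}$ and a smooth function of $(x,u,u_x)$. We can therefore fix $\kappa_1$ so that $\min Z<0$ for $\kappa=\kappa_1$ and all small $\ell$. As $\ell\to0$, $u\to u_0$ in $C^1$, uniformly in $\kappa$. For small $\ell$, it follows that $\lambda>0$ everywhere, and that the expression in braces is negative on $|x-s|\leq\ell$. Outside this interval $u=u_0$ and $Z>0$. A value of $\kappa$ with $\min Z=0$ gives the required function. Q.E.D.

\end{document}
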